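\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{A short proof of the resilience of long cycles\\ in (pseudo)random directed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ben-Eliezer, Krivelevich and Sudakov determined asymptotically how long a directed cycle must survive when a $(1/2-\gamma)$-fraction of the edges of a pseudorandom directed graph is deleted. Their proof relies on a sparse directed regularity lemma and on Woodall's theorem about long cycles in undirected graphs. We give a short, self-contained proof that needs neither. We show that every directed graph without long cycles has a bounded partition in which the optimal proportion of pairs of parts span no edge at all. Pseudorandomness is then used once, to count the edges that were deleted from these pairs.
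\end{abstract}

\section{Introduction}

Many theorems in extremal graph theory say how many edges must be deleted from a complete graph to destroy a given property. The same question can be asked of any host graph, and the answer is called the \emph{global resilience} of the host with respect to the property. Sudakov and Vu~\cite{SV} began the systematic study of resilience, with random and pseudorandom hosts as the main examples.

For the property of containing a long cycle, complete hosts were treated by Woodall~\cite{W72,W76} in the undirected case and by Lewin~\cite{Lewin} in the directed case. Dellamonica, Kohayakawa, Marciniszyn and Steger~\cite{DKMS} carried Woodall's bound over to sparse random and pseudorandom graphs. Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS} then proved the directed analogue. Later work on undirected graphs includes that of Krivelevich, Kronenberg and Mond~\cite{KKM} on cycles of prescribed length, which also uses sparse regularity, and the robust Erd\H{o}s--Gallai theorem of Christoph, M\"uyesser and Wigderson~\cite{CMW}.

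Here we give a simpler proof of the main theorem of~\cite{BKS}. The original argument takes a sparse regular partition, passes to an undirected reduced graph, applies Woodall's theorem, and pastes together paths found in separate regular pairs. Ours consists of three short lemmas, all proved below, and quotes no outside result.

\subsection{The models}

Our directed graphs (digraphs) have no loops or multiple edges, but may have antiparallel edges. All paths and cycles are directed. For disjoint vertex sets $A,B$ of a digraph $G$, let $e_G(A,B)$ count the edges from $A$ to $B$.

As in~\cite{BKS}, a digraph $G=(V,E)$ on $n$ vertices is \emph{$(p,r)$-pseudorandom} if $|E|=pn^2>0$ and
\begin{equation}\label{eq:pseudo}
\bigl|e_G(A,B)-p|A||B|\bigr|\le r|A|\sqrt{pn}
\end{equation}
for all disjoint $A,B\subseteq V$ of equal size. The motivating example is the random digraph $D(n,p)$, in which each ordered pair of distinct vertices is an edge independently with probability $p$.

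\subsection{Our results}

For $0\le\alpha<1$ put $w(\alpha)=1-(1-\alpha)\lfloor(1-\alpha)^{-1}\rfloor$. Given $0<\gamma<1/2$, let $\alpha\in(0,1)$ be the solution of
\begin{equation}\label{eq:alpha}
2\gamma=1-(1-w(\alpha))(\alpha+w(\alpha)).
\end{equation}
We check below that there is exactly one. The theorem we reprove is the following.

\begin{thm}[Ben-Eliezer, Krivelevich and Sudakov~\cite{BKS}]\label{thm:main}
For every $0<\gamma<1/2$ and $\eps>0$ there are $\mu>0$ and $n_0$ with the following property. Let $G=(V,E)$ be a $(p,r)$-pseudorandom digraph on $n\ge n_0$ vertices, where $r\le\mu\sqrt{np}$. Then every subgraph $G'$ of $G$ with at least $(1/2+\gamma)|E|$ edges contains a cycle of length at least $(1-\alpha-\eps)n$, where $\alpha$ is given by~\eqref{eq:alpha}.
\end{thm}

In~\cite{BKS} the length is written as $(1-\alpha-o(1))n$, and the error term is made small by taking $\mu$ small and $n$ large. We have only spelled out the quantifiers. Section~\ref{sec:lower} shows that $\mu$ must indeed depend on $\eps$.

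It is convenient to rewrite~\eqref{eq:alpha}. For $0<\ell\le1$ and $k=\lfloor1/\ell\rfloor$, define
\[
\beta(\ell)=\tfrac12\bigl(1-k\ell^2-(1-k\ell)^2\bigr).
\]
If $\ell=1-\alpha$, then $w=w(\alpha)=1-k\ell$, and $(1-w)(\alpha+w)=1-w^2-\ell(1-w)=2\beta(\ell)$. Thus~\eqref{eq:alpha} says that
\begin{equation}\label{eq:beta}
\beta(1-\alpha)=1/2-\gamma.
\end{equation}
For each integer $k\ge1$, the formula for $\beta$ is valid on the closed interval $[\frac1{k+1},\frac1k]$, and its derivative $k(1-(k+1)\ell)$ is negative in the interior. Also $\beta(1/k)=\frac12(1-1/k)$. So $\beta$ decreases continuously and strictly from $1/2$ to $0$, and $\alpha$ is well defined.

We deduce Theorem~\ref{thm:main} from a statement about arbitrary digraphs. Call an ordered pair $(A,B)$ of disjoint vertex sets \emph{empty} if no edge goes from $A$ to $B$. An \emph{equipartition} is a partition $\cP=\{V_1,\dots,V_m\}$ of the vertex set into parts of exactly the same size. We write
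\[
h(\cP)=\frac{1}{m^2}\,\bigl|\{(i,j): i\ne j \text{ and } (V_i,V_j)\text{ is empty}\}\bigr|.
\]

\begin{thm}\label{thm:empty}
Let $0<\ell<1$, and let $1/\delta\ge5$ be an integer. There is a positive integer $M$ with the following property. If a digraph $D$ has $n$ vertices, where $n$ is a positive multiple of $M$, and has no cycle longer than $(1-4\delta)\ell n$, then $D$ has an equipartition $\cP$ into at most $M$ parts with $h(\cP)\ge\beta(\ell)-\delta$.
\end{thm}

For completeness we also prove that Theorem~\ref{thm:main} is tight, as was shown in~\cite{BKS}.

\begin{prop}\label{prop:lower}
Let $0<\gamma<1/2$ and $\eps>0$, and let $n$ be sufficiently large. Every digraph $G=(V,E)$ on $n$ vertices has a subgraph with at least $(1/2+\gamma)|E|$ edges and no cycle longer than $(1-\alpha+\eps)n$, where $\alpha$ is given by~\eqref{eq:alpha}.
\end{prop}

\paragraph{Our tools.}
Two observations account for the simplification. First, the reduced graph should stay directed. The extremal problem for digraphs is much easier than Woodall's: it is solved by repeatedly removing a longest cycle (Lemma~\ref{lem:dense}). Second, there is no need to control edge densities. In a digraph without long cycles, \emph{every} equipartition has many pairs of parts that contain a large empty pair, or \emph{hole}. This follows from one depth first search (Lemma~\ref{lem:dfs}). Cutting the parts along these holes increases $h$ (Lemma~\ref{lem:cut}), and we repeat until $h$ is large enough.

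The individual ingredients have familiar sources. Lemma~\ref{lem:dense} is a form of the dense result studied by Lewin~\cite{Lewin}, and its proof is the classical argument of inserting a vertex into a cycle. Lemma~\ref{lem:dfs} adapts the depth first search of~\cite{BKS} from two parts to a whole cycle of parts, and closes the path in the usual way (see~\cite{Kriv}). A reduced graph defined by the absence of holes appears in~\cite{KKM}, where it is used together with the sparse regularity lemma. Repeated refinement along witness sets comes from Szemer\'edi's proof of the regularity lemma~\cite{Sz}. Since we count empty pairs in place of his mean square density, we need no defect Cauchy--Schwarz inequality and no upper bound on densities.

\medskip

Section~\ref{sec:tools} contains the three lemmas. We prove Theorems~\ref{thm:empty} and~\ref{thm:main} in Section~\ref{sec:proof}, and Proposition~\ref{prop:lower} in Section~\ref{sec:lower}.

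\section{Long cycles and holes in directed graphs}\label{sec:tools}

\subsection{A digraph without long cycles misses many edges}

\begin{lem}\label{lem:dense}
Let $0<\ell\le1$, and let $R$ be a digraph on $m\ge1/\ell$ vertices with no cycle longer than $\ell m$. Then at least $\beta(\ell)m^2$ ordered pairs of distinct vertices are not edges of $R$.
\end{lem}

\begin{proof}
Regard a single vertex as a cycle of length one, in which it is its own successor. Remove the vertices of a longest cycle $C_1$, then those of a longest cycle $C_2$ in what remains, and so on until no vertex is left.

Let $i<j$, $u\in C_i$ and $v\in C_j$, and let $u^+$ be the successor of $u$ on $C_i$. At least one of $uv$ and $vu^+$ is not an edge, since otherwise we could have lengthened $C_i$ by inserting $v$. As $u\mapsto u^+$ is a bijection of $C_i$, at least $|C_i||C_j|$ edges are missing between $C_i$ and $C_j$, counting both directions. With $x_i=|C_i|/m$, the total number of missing edges is therefore at least
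\[
m^2\sum_{i<j}x_ix_j=\frac{m^2}{2}\Bigl(1-\sum_i x_i^2\Bigr).
\]
The numbers $x_i$ lie in $[0,\ell]$ and sum to $1$. While two of them lie strictly between $0$ and $\ell$, move weight from the smaller to the larger until one reaches $0$ or $\ell$. This only increases the sum of squares, so $\sum x_i^2\le k\ell^2+(1-k\ell)^2$ with $k=\lfloor1/\ell\rfloor$, as required.
\end{proof}

\subsection{A cycle of pairs without holes contains a long cycle}

Let $U,W$ be disjoint vertex sets. An \emph{$s$-hole} in $(U,W)$ is an empty pair $(A,B)$ with $A\subseteq U$, $B\subseteq W$ and $|A|=|B|=s$.

\begin{lem}\label{lem:dfs}
Let $c\ge2$, $s\ge1$ and $t>4s$ be integers, and let $V_1,\dots,V_c$ be disjoint sets of $t$ vertices in a digraph, with indices taken modulo $c$. If none of the pairs $(V_i,V_{i+1})$ has an $s$-hole, then there is a cycle of length at least $c(t-4s)$.
\end{lem}

\begin{proof}
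Keep only the vertices of the sets $V_i$ and the edges that go from some $V_i$ to $V_{i+1}$. Any $c$ consecutive vertices of a path now include exactly one vertex of each $V_i$.

Run depth first search. It maintains a partition of the vertices into a set $S$, a path $P$ and a set $T$, and starts with all vertices in $T$. If $P$ has no vertices, it moves any vertex of $T$ to $P$. If the last vertex of $P$ has an out-neighbor in $T$, it moves one such out-neighbor to the end of $P$. Otherwise it moves the last vertex of $P$ to $S$. There is never an edge from $S$ to $T$, and the vertices enter $S$ one at a time until all are there.

Stop the first time that $|S\cap V_i|=s$ for some $i$. At this moment $|S\cap V_{i+1}|<s$. Also $|T\cap V_{i+1}|<s$, because $(V_i,V_{i+1})$ has no $s$-hole. So $P$ has more than $t-2s$ vertices in $V_{i+1}$, and hence more than $c(t-2s)>2cs$ vertices in all.

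The last $cs$ vertices of $P$ include $s$ vertices of $V_1$, and the first $cs$ include $s$ vertices of $V_2$. Some edge goes from the former $s$ vertices to the latter. It closes a cycle that omits fewer than $2cs$ vertices of $P$.
\end{proof}

\subsection{Turning holes into empty pairs}

\begin{lem}\label{lem:cut}
Let $1/\delta$ be a positive integer, let $\cP$ be an equipartition of a digraph into $m$ parts of size $t$, and assume that $q=2\cdot4^m/\delta$ divides $t$. Suppose that at least $\delta m^2$ ordered pairs of distinct parts have a $\delta t$-hole but are not empty. Then there is an equipartition $\cP'$ into $qm$ parts with $h(\cP')\ge h(\cP)+\delta^3/4$.
\end{lem}

\begin{proof}
In each of these pairs choose one $\delta t$-hole $(A,B)$, and mark the sets $A$ and $B$. Each part has fewer than $2m$ marked subsets, so their Venn diagram splits it into at most $4^m$ cells. List the vertices of the part cell by cell, and cut the list into $q$ blocks of $t/q$ consecutive vertices. Let $\cP'$ consist of all the blocks.

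In each part, fewer than $4^m=\delta q/2$ blocks meet more than one cell. A marked set is a union of cells and meets at least $\delta q$ blocks, so it contains at least $\delta q/2$ whole blocks. Thus each chosen hole gives at least $\delta^2q^2/4$ empty pairs of blocks. Each empty pair of $\cP$ gives $q^2$ further ones. Hence
\[
h(\cP')\,(qm)^2\ \ge\ h(\cP)\,m^2\cdot q^2+\delta m^2\cdot\delta^2q^2/4. \qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:empty}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:empty}]
Set
\[
m_0=\lceil1/\ell\rceil,\qquad m_{j+1}=m_j\cdot2\cdot4^{m_j}/\delta,\qquad J=4/\delta^3,\qquad M=m_J.
\]
Start with any equipartition $\cP_0$ of $D$ into $m_0$ parts. Suppose that $j<J$ and that we have an equipartition $\cP_j$ into $m=m_j$ parts of size $t=n/m$. Since $m_{j+1}$ divides $n$, the integer $2\cdot4^m/\delta$ divides $t$, and in particular $\delta t$ is a positive integer. If $h(\cP_j)\ge\beta(\ell)-\delta$ we are done, so assume otherwise.

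Let $R$ be the digraph whose vertices are the parts of $\cP_j$, with an edge from $U$ to $W\ne U$ when $(U,W)$ has no $\delta t$-hole. By Lemma~\ref{lem:dfs}, a cycle of length $c>\ell m$ in $R$ would give a cycle of length at least $c(1-4\delta)t>(1-4\delta)\ell n$ in $D$. So $R$ has no such cycle, and by Lemma~\ref{lem:dense} at least $\beta(\ell)m^2$ ordered pairs of distinct parts have a $\delta t$-hole. Fewer than $(\beta(\ell)-\delta)m^2$ of them are empty. Lemma~\ref{lem:cut} therefore gives an equipartition $\cP_{j+1}$ into $m_{j+1}$ parts with $h(\cP_{j+1})\ge h(\cP_j)+\delta^3/4$.

Since $0\le h<1$, this cannot happen $J$ times, so one of the partitions $\cP_j$ is as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1-\alpha$ and that $G'$ is a spanning subgraph. Put $\ell=1-\alpha-\eps/2$. By~\eqref{eq:beta} and the strict monotonicity of $\beta$, we have $\beta(\ell)>1/2-\gamma$. Choose $\delta$, the reciprocal of a positive integer, so that
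\begin{equation}\label{eq:delta}
\delta\le\eps/10\qquad\text{and}\qquad\beta(\ell)-4\delta>1/2-\gamma.
\end{equation}
Take $M$ from Theorem~\ref{thm:empty}, and set $\mu=\delta/M$ and $n_0=M/\delta$.

Suppose that $G'$ has no cycle of length at least $(1-\alpha-\eps)n$. Remove fewer than $M$ vertices from $G'$ to obtain a digraph $D$ whose order $n'$ is a multiple of $M$. Then $n'\ge(1-\delta)n$, and
\[
(1-4\delta)\ell n'\ge(\ell-5\delta)n\ge(1-\alpha-\eps)n.
\]
By Theorem~\ref{thm:empty}, $D$ has an equipartition $\cP$ into $m\le M$ parts of size $t=n'/m$ with $h=h(\cP)\ge\beta(\ell)-\delta$.

For each of the $hm^2$ empty pairs $(U,W)$ of $\cP$, inequality~\eqref{eq:pseudo} gives
\begin{equation}\label{eq:lower}
e_G(U,W)\ge pt^2-\mu pnt,
\end{equation}
and none of these edges is in $G'$. The number of edges of $G$ outside $G'$ is thus at least
\[
hm^2(pt^2-\mu pnt)\ \ge\ \bigl(h(1-\delta)^2-\mu M\bigr)pn^2\ \ge\ (\beta(\ell)-4\delta)|E|.
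\]
By~\eqref{eq:delta} this exceeds $(1/2-\gamma)|E|$, a contradiction.
\end{proof}

The same proof applies directly to $D(n,p)$ for $p\ge4/(\mu^2n)$. By Chernoff's bound, a given pair of disjoint $t$-sets violates~\eqref{eq:lower} with probability at most $e^{-\mu^2pn^2/2}\le e^{-2n}$, and there are at most $4^n$ pairs over all $t$. So with probability tending to $1$ no pair violates it, and also $|E|=(1+o(1))pn^2$. The strict inequality in~\eqref{eq:delta} absorbs the factor $1+o(1)$.

\section{Lower bounds}\label{sec:lower}

This section is not needed for Theorem~\ref{thm:main}. We use the construction of~\cite{BKS}, placed at random as in~\cite{KKM}.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Fix $\ell$ with $1-\alpha<\ell<\min\{1,1-\alpha+\eps\}$, and let $k=\lfloor1/\ell\rfloor$. Split $V$ uniformly at random into classes $V_1,\dots,V_k$ of size $\lfloor\ell n\rfloor$ and a class $V_{k+1}$ holding the rest. As $1-k\ell<\ell$, the last class also has at most $\ell n$ vertices when $n$ is large.

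Delete every edge from $V_j$ to $V_i$ with $i<j$. Each remaining cycle lies inside one class, so it has length at most $\ell n$. Each edge is deleted with probability
\[
\frac{\sum_{i<j}|V_i||V_j|}{n(n-1)}=\beta(\ell)+o(1)<1/2-\gamma,
\]
so some outcome keeps at least $(1/2+\gamma)|E|$ edges.
\end{proof}

Finally, we show that the error term in Theorem~\ref{thm:main} cannot tend to zero while $\mu$ stays fixed. Let $0<\mu\le1$ and $\nu=\mu/6$. Let $G$ consist of $\lfloor\nu n\rfloor$ isolated vertices and a complete digraph on the other vertices. For large $n$ its density satisfies $p\ge1-3\nu\ge1/2$. If $A,B$ are disjoint sets of size $a$, then both $e_G(A,B)$ and $pa^2$ lie between $a^2-3\nu na$ and $a^2$. Since $3\nu na\le\mu pna$, the digraph $G$ is $(p,\mu\sqrt{np})$-pseudorandom. Yet Proposition~\ref{prop:lower}, applied to the complete part, gives a subgraph with at least $(1/2+\gamma)|E|$ edges and no cycle longer than $(1-\alpha+o(1))(1-\nu)n$.

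\section{Concluding remarks}

The partition in Theorem~\ref{thm:empty} depends only on the subgraph $G'$, and is found with no reference to the host graph or to $p$. Apart from its number of edges, all we used about the host is the lower bound~\eqref{eq:lower} for sets of linear size.

Our proof does not improve the type of the constants. As in the proof by regularity, the repeated refinement makes $1/\mu$ a tower-type function of the other parameters. It would be interesting to have an equally short proof in which, for fixed $\gamma$, the constant $\mu$ is polynomial in $\eps$.

\end{document}
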